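\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

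\title[The uniqueness threshold with rough Kraichnan noise]{The sharp uniqueness threshold for 2D Euler and gSQG\\ with rough Kraichnan noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the generalized SQG equations with parameter $\beta\in[0,2)$, where $\beta=0$ is 2D Euler and $\beta=1$ is SQG, driven by incompressible Kraichnan noise of regularity $\alpha\in(0,1)$. We prove strong existence and pathwise uniqueness for $L^p$ data, $p<\infty$, in the whole range $\alpha+\beta/2+1/p\le1$. This settles a conjecture of Bagnara and Galeati and extends it to velocities more singular than SQG. The result allows a deterministic force, possibly translated along an adapted random path. Within this class of forces the range is sharp: whenever $\alpha+\beta/2+1/p>1$, we construct a continuum of solutions with zero initial datum and the same force.
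\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stochastic active scalar equations on $\R^2$
\begin{equation}\label{eq:spde}
\begin{cases}
\dd\theta+u\cdot\nabla\theta\dd t+\circ\dd W\cdot\nabla\theta=f\dd t,\\
u=-\nabla^\perp\Lambda^{\beta-2}\theta,\qquad \theta|_{t=0}=\theta_0,
\end{cases}
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $\beta\in[0,2)$. They form the generalized surface quasi-geostrophic (gSQG) family, which contains the Euler vorticity equation ($\beta=0$) and SQG ($\beta=1$). The divergence-free Gaussian field $W$ is Kraichnan's noise \cite{Kra} with exponent $\alpha\in(0,1)$:
\begin{equation}\label{eq:cov}
\E[W_t(x)\otimes W_{t'}(y)]=\frac{t\wedge t'}{2\pi}\int_{\R^2}\langle n\rangle^{-2-2\alpha}P_n^\perp e^{in\cdot(x-y)}\dd n,
\qquad P_n^\perp=I-\frac{n\otimes n}{|n|^2}.
\end{equation}

Without noise, $L^p$ solutions of \eqref{eq:spde} need not be unique. With a force, this is Vishik's theorem \cite{Vis} for Euler, extended to $\beta\in[0,1]$ by Castro, Faraco, Mengual and Solera \cite{CFMS}. The recent preprints \cite{Choi,Coi,HQSZ} remove the force for Euler.

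Coghi and Maurelli \cite{CM} discovered that the rough field $W$ restores uniqueness for a range of $\alpha$ and $p$. In the balance of negative Sobolev norms, $W$ acts on average like the dissipation $\Lambda^{2-2\alpha}$; see also \cite{GGM}. The range was enlarged in \cite{JL1,JL2,BGM}. Bagnara and Galeati \cite{BG} identified
\begin{equation}\label{eq:range}
\alpha+\frac\beta2+\frac1p\le1
\end{equation}
as the condition under which $L^p$ is critical or subcritical for the scaling of \eqref{eq:spde}. They proved well-posedness under \eqref{eq:range} and the further restriction $\alpha+\beta\le1$, and conjectured that this restriction can be dropped \cite[Sec.~1.1]{BG}. Galeati, Luongo and Pappalettera \cite{GLP} have since treated $\beta=1$. They record the expectation that pathwise uniqueness holds if and only if \eqref{eq:range} does, and note that no supercritical counterexample was available \cite[Sec.~1.1]{GLP}.

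We prove that \eqref{eq:range} is sufficient for every $\beta\in[0,2)$. We also prove that it is necessary, if the force is allowed to move along a random path.

\subsection{Main results and comments}

Set $p_0=4/(4-\beta)$. The nonlinearity is well defined on $L^p$ for $p>p_0$, under a mild condition on low frequencies (Lemma \ref{lem:weak}). When $\alpha+\beta/2<1$, condition \eqref{eq:range} reads
\[
p\ge p_\star:=(1-\alpha-\beta/2)^{-1},
\]
and $p_\star>p_0$. The second notion below is taken from \cite{BG}.

\begin{definition}
A force $f$ is \emph{admissible} in a translation invariant space $F$ if $f_t(x)=\bar f_t(x-X_t)$, where $\bar f\in L^1_tF$ is deterministic and $X$ is a continuous process adapted to the filtration of $W$.

A process $\theta$ belongs to $\cU^{p_\star}$ if for each $\eps>0$ it can be written as $\theta^>+\theta^<$, with $\|\theta^>\|_{L^\infty_{\omega,t}L^{p_\star}}\le\eps$ and $\theta^<\in L^\infty_{\omega,t}L^q$ for some $q\in(p_\star,\infty)$.
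\end{definition}

Deterministic forces, and in particular $f=0$, are admissible. If $p>p_\star$, then $L^\infty_{\omega,t}L^p\subset\cU^{p_\star}$.

\begin{theorem}[Well-posedness]\label{thm:A}
Let $\alpha\in(0,1)$, $\beta\in[0,2)$ and $p\in(1,\infty)$ satisfy \eqref{eq:range}. Let $\theta_0\in L^p\cap E$ and let $f$ be admissible in $L^p\cap E$. Then \eqref{eq:spde} has a probabilistically strong, pathwise unique solution in each of the following settings:
\begin{enumerate}
\item[(a)] $E=\dot H^{-1}$, in the class $L^\infty_{\omega,t}L^p\cap L^2_{\omega,t}(\dot H^{-1}\cap\dot H^{-\alpha})\cap\cU^{p_\star}$;
\item[(b)] $E=L^r$ with $r\in[1,2)$ and $r\le p$, in the class $L^\infty_{\omega,t}(L^r\cap L^p)\cap\cU^{p_\star}$;
\item[(c)] $E=\dot H^{\beta/2-1}$, in the class $L^\infty_{\omega,t}L^p\cap L^2_{\omega,t}(\dot H^{\beta/2-1}\cap\dot H^{\beta/2-\alpha})$.
\end{enumerate}
\end{theorem}

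\begin{theorem}[Non-uniqueness]\label{thm:B}
Let $\alpha\in(0,1)$, $\beta\in[0,2)$ and $p\in(p_0,\infty]$ satisfy
\[
\alpha+\frac\beta2+\frac1p>1.
\]
There is a force, admissible in $L^1\cap L^p\cap\dot H^{\beta/2-1}$, for which \eqref{eq:spde} with $\theta_0=0$ has probabilistically weak solutions
\[
\theta^c\in L^\infty_{\omega,t}(L^1\cap L^p)\cap L^2_{\omega,t}(\dot H^{\beta/2-1}\cap\dot H^{\beta/2-\alpha}),\qquad c\in[0,1],
\]
such that the laws of the pairs $(W,\theta^c)$ are mutually singular. Any two of these solutions can be realized on one filtered space with the same $W$. In particular, pathwise uniqueness fails.
\end{theorem}

Thus, for $p_0<p<\infty$, pathwise uniqueness in class (c) holds for all data and all admissible forces \emph{if and only if} \eqref{eq:range} holds. For 2D Euler the threshold is $p=1/(1-\alpha)$.

\begin{remark}[Comparison with previous works]
Part (a) with $\beta<1$ is the conjecture of \cite{BG}. On $\R^2$, well-posedness under \eqref{eq:range} was known for $\alpha+\beta\le1$ \cite{BG}, for $0<\beta/2<\alpha<1/2$ \cite{BGM}, and for $\beta=1$ \cite{GLP}. The last paper works in setting (b) with $p\ge2$, and also covers $\beta=0$ and general velocities of order zero. For the torus, see \cite{LT}. Theorem \ref{thm:A} fills the remaining region with $\beta<1$ and adds all $\beta\in(1,2)$. Part (c) does not require $\cU^{p_\star}$ even at $p=p_\star$.

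For the Richardson--Kolmogorov value $\alpha=2/3$, the range grows from $\beta\le1/3$ to $\beta<2/3$. For $\beta>2/3$, Theorem \ref{thm:B} gives non-unique bounded solutions.
\end{remark}

\begin{remark}[Related counterexamples]
Deterministic analogues of Theorem \ref{thm:B}, with fractional dissipation in place of noise, are proved in \cite{AC,MS}. Self-similar instability was applied to forced stochastic Navier--Stokes equations, with other types of noise, in \cite{BJLZ,HZZ}.
\end{remark}

\begin{remark}[What is not covered]
The force in Theorem \ref{thm:B} is random, although only through its position. We do not prove non-uniqueness with a deterministic force or without force. We also leave open the endpoint $p=\infty$, $\alpha+\beta/2=1$, and whether $\cU^{p_\star}$ can always be removed from (a) and (b) when $p=p_\star$.
\end{remark}

\subsection{Main ideas of proof}

For Theorem \ref{thm:A} we follow the scheme of \cite{CM,BGM,BG}. We estimate the difference $\xi$ of two solutions in $\dot H^{-s}$, and absorb the nonlinearity into the $\dot H^{1-\alpha-s}$ norm provided by the noise. In \cite{BG} the nonlinear term is split into three pieces, which are estimated separately. We keep it whole and symmetrize its symbol in the two copies of $\xi$. Two cancellations appear, one when the background has low frequency and one when two high frequencies produce a low one. Together they cover the whole range \eqref{eq:range}. They are forms of the commutator structure of gSQG used in \cite{CCCGW}.

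Theorem \ref{thm:B} starts from Vishik's idea of an unstable self-similar vortex, here of size $t^{1/a}$. In the supercritical range we can choose $a$ so that the vortex is bounded in $L^p$ and much larger than the scale $t^{1/(2-2\alpha)}$ on which the noise separates particles. Three obstacles remain.

First, the noise sweeps the vortex over the larger distance $t^{1/2}$. We therefore centre the force on a trajectory of $W$ mollified at scale $t^{1/a}$. In this frame the noise has relative size $t^\kappa$ for some $\kappa>0$.

Second, this small noise excites the instability. We tune the strength of the vortex so that its largest growth rate $\lambda$ is positive but smaller than $\kappa$. A perturbation of size $ct^\lambda$ then dominates the noise as $t\to0$, and $c$ labels the solutions.

Third, the solutions are rough, so a fixed point argument in smooth spaces is not available. We use a Lyapunov functional made of an $L^q$ norm, which transport does not increase, and of smooth observables evolved by the linearized equation. A related combination of vorticity and semigroup bounds appears in \cite{BGS}.

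\subsection{Structure of the paper}

Section \ref{sec:prelim} defines solutions and proves the estimates for the noise and the nonlinearity. Sections \ref{sec:exist} and \ref{sec:unique} prove Theorem \ref{thm:A}, and Section \ref{sec:non} proves Theorem \ref{thm:B}. Appendix \ref{app} constructs the viscous solutions and the unstable vortex.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}

Time ranges over a fixed interval $[0,T]$. Subscripts $\omega,t$ refer to the sample and time variables, and $q'$ is the conjugate exponent of $q$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $x^\perp=(-x_2,x_1)$. The pairing $\langle g,h\rangle=\int gh$ is bilinear, and the Fourier transform is unitary. The letter $E$ denotes any of the spaces in Theorem \ref{thm:A}.

The space $\cS_0$ consists of the functions whose Fourier transform is in $C_c^\infty(\R^2\setminus\{0\})$. It is dense in finite intersections of spaces $L^p$, $1<p<\infty$, and $\dot H^s$. For $N\in2^{\mathbb Z}$, $g_N$ is the Littlewood--Paley piece of $g$ at frequency $N$. Finally,
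\begin{gather*}
\cG=\Lambda^{\beta-2},\qquad u[\theta]=-\nabla^\perp\cG\theta=K*\theta,\qquad K(x)=c_\beta\,x^\perp|x|^{-2-\beta},\quad c_\beta>0,\\
\cB(g,h)=u[g]\cdot\nabla h+u[h]\cdot\nabla g,\qquad \cN(\theta)=\tfrac12\cB(\theta,\theta).
\end{gather*}

\subsection{SPDE in It\^o form}

We first recall the classical symmetrized form of the nonlinearity.

\begin{lemma}\label{lem:weak}
Let $p\in(p_0,\infty)$ and $\varphi\in C_c^\infty$. The quadratic form $\theta\mapsto\langle\cN(\theta),\varphi\rangle$ extends from Schwartz functions to a bounded form on $L^p\cap E$. It is continuous along bounded sequences that converge in distributions. If $q\in(p_0,2]$ and $(1+\beta)q'>2$, then
\begin{equation}\label{eq:weakB}
|\langle\cB(g,h),\varphi\rangle|\lesssim\big(\|D^2\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^{q'}}\big)\|g\|_{L^q}\|h\|_{L^q}.
\end{equation}
\end{lemma}

\begin{proof}
Use a smooth radial cutoff to write $K=K_0+K_1$, with $K_0$ supported in the unit ball and $K_1$ smooth. Since $K_0$ is odd,
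\[
\langle\cN(\theta),\varphi\rangle=-\langle\theta\,K_1*\theta,\nabla\varphi\rangle-\frac12\iint K_0(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))\,\theta(x)\theta(y)\dd x\dd y.
\]
Convolution with $K_1$ maps $E$ into $W^{1,\infty}$, which handles the first term. The kernel in the second term has compact support and is $O(\|D^2\varphi\|_{L^\infty}|x-y|^{-\beta})$. For $q\in(p_0,2]$ we have $|x|^{-\beta}\in L^{q'/2}_{\rm loc}$. By Young's inequality this form is bounded on $L^q$, and it is a norm limit of forms with continuous, compactly supported kernels. Taking $q=p\wedge2$ gives the first two claims. For \eqref{eq:weakB}, note also that $K_1\in L^{q'}$.
\end{proof}

Write $W=\sum_ke_kB^k$, with divergence-free fields $e_k$ and independent Brownian motions $B^k$. By isotropy, $\sum_ke_k(x)\otimes e_k(x)=c_0I$. As in \cite{CM,BG}, we interpret \eqref{eq:spde} through its It\^o form.

\begin{definition}
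A \emph{probabilistically weak solution} consists of a filtered probability space, a Wiener process $W$ on it with covariance \eqref{eq:cov}, and a progressive process $\theta$. The paths of $\theta$ are continuous in distributions and lie in $L^2_t(L^p\cap E)$ for some $p\in(p_0,\infty)$. For every $\varphi\in C_c^\infty$,
\begin{equation}\label{eq:ito}
\dd\langle\theta,\varphi\rangle=\Big[\langle f-\cN(\theta),\varphi\rangle+\frac{c_0}2\langle\theta,\Delta\varphi\rangle\Big]\dd t+\sum_k\langle\theta,e_k\cdot\nabla\varphi\rangle\dd B^k,\qquad\theta|_{t=0}=\theta_0.
\end{equation}
The solution is \emph{strong} if it is adapted to the augmented filtration of $W$.
\end{definition}

By density, this agrees with the definition of \cite{BG} in the classes considered there. By \eqref{eq:cov},
\[
\sum_k\langle\theta,e_k\cdot\nabla\varphi\rangle^2\lesssim\|\theta\nabla\varphi\|_{H^{-1-\alpha}}^2,
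\]
and $\theta\mapsto\theta\nabla\varphi$ is compact from $L^p$ to $H^{-1-\alpha}$. Hence the $\ell^2$-valued stochastic integrand in \eqref{eq:ito} has the same continuity property as the nonlinear term. By translation invariance and a partition of unity, \eqref{eq:ito} extends to Schwartz test functions.

\subsection{Estimates for the noise covariance}

Suppose that $\dd\xi+\dd W\cdot\nabla\xi=\frac{c_0}2\Delta\xi\dd t$, and let $w$ be a smooth, even, compactly supported weight. By \eqref{eq:cov} and It\^o's formula, the drift of $\int w|\hat\xi|^2$ is $\int(\cL w)|\hat\xi|^2$, where
\[
\cL w(n)=\frac1{2\pi}\int_{\R^2}\langle k-n\rangle^{-2-2\alpha}\,\frac{(n\cdot k^\perp)^2}{|k-n|^2}\,\big(w(k)-w(n)\big)\dd k.
\]
Fix a radially nonincreasing $\chi\in C_c^\infty$ equal to $1$ near the origin. For $R\ge1$ set
\[
w(n)=|n|^{-2s},\qquad w_R(n)=\big(\chi(n/R)-\chi(Rn)\big)^2w(n),\qquad\sigma=1-\alpha-s.
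\]
Then $w_R\uparrow w$, and $|D^jw_R(n)|\lesssim_j|n|^{-2s-j}$ uniformly in $R$. For $s\le1$ the coercivity below is due to \cite{CM,GGM}. We also need $s>1$, so we give a proof. It uses the inversion familiar from fractional Hardy inequalities \cite{FS}.

\begin{lemma}\label{lem:noise}
Let $0<s<2-\alpha$. Then $|\cL w_R(n)|\lesssim|n|^{2\sigma}$ uniformly in $R$, and $\cL w_R(n)\to\cL w(n)$ for $n\ne0$. Moreover, there are $\kappa_1,\kappa_2>0$ such that
\[
\cL w(n)\le-\kappa_1|n|^{2\sigma}+\kappa_2|n|^{-2s}.
\]
\end{lemma}

\begin{proof}
The kernel is even in $k-n$, and it is at most $|k-n|^{-2-2\alpha}(|n|\wedge|k|)^2$. On $|k-n|\le|n|/2$ we symmetrize, and bound the second difference of $w_R$ by $C|k-n|^2|n|^{-2s-2}$. On the complement we use $w_R\le w$ and $s<2$. Both regions contribute $O(|n|^{2\sigma})$. Dominated convergence gives the pointwise limit.

Now rescale by $|n|$ and let $e$ be a unit vector. The same bounds give
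\[
\lim_{|n|\to\infty}2\pi|n|^{-2\sigma}\cL w(n)=I:=\mathrm{p.v.}\!\int J(k)(|k|^{-2s}-1)\dd k,\qquad J(k)=\frac{(e\cdot k^\perp)^2}{|k-e|^{4+2\alpha}}.
\]
The inversion $k\mapsto k/|k|^2$ turns $J(k)\dd k$ into $|k|^{2\alpha-4}J(k)\dd k$. It changes the excluded disc $\{|k-e|<\delta\}$ by a set of area $O(\delta^3)$, on which the integrand is $O(\delta^{-1-2\alpha})$. So it does not affect the principal value. Averaging the two expressions for $I$ gives
\[
I=\frac12\int J(k)\,(1-|k|^{2s})\,(|k|^{-2s}-|k|^{2\alpha-4})\dd k<0,
\]
because $0<2s<4-2\alpha$. This proves the last claim for large $|n|$. For bounded $|n|$ it follows from $|n|^{2\sigma}\lesssim|n|^{-2s}$.
\end{proof}

\subsection{Functional estimates for the nonlinearity}

Set
\[
\cT_R(\theta,\xi)=\langle\cB(\theta,\xi),w_R(D)\xi\rangle,\qquad \rho(p)=\frac\beta2+\frac1p-s.
\]
For finite $p$ we have $\rho(p)>-s$. Condition \eqref{eq:range} says exactly that $\rho(p)\le\sigma$.

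\begin{lemma}\label{lem:tri}
Let $p\in(1,\infty)$ and $1-\beta/2\le s\le2-\beta/2$. Uniformly in $R$,
\begin{equation}\label{eq:tri}
|\cT_R(\theta,\xi)|\lesssim\|\theta\|_{L^p}\|\xi\|_{\dot H^{\rho(p)}}^2.
\end{equation}
If $s=1-\beta/2$ and $\xi\in L^p\cap\dot H^{\rho(p)}$, then $\cT_R(\xi,\xi)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Take first $\theta,\xi\in\cS_0$, and let $g(k)=|k|^{\beta-2}$. Up to a constant, $\cT_R(\theta,\xi)$ is the integral of $m\,\hat\theta(k)\hat\xi(l)\hat\xi(n)$ over $k+l+n=0$. After symmetrizing in $l$ and $n$, the symbol is
\begin{align}
m&=(k\cdot l^\perp)\big[(g(k)-g(l))\,w_R(n)-(g(k)-g(n))\,w_R(l)\big]\label{eq:m1}\\
&=(k\cdot l^\perp)\big[(g(k)-g(l))(w_R(n)-w_R(l))+(g(n)-g(l))\,w_R(l)\big].\label{eq:m2}
\end{align}
Localize smoothly to $|k|\sim N_1$, $|l|\sim N_2$, $|n|\sim N_3$. By symmetry we may assume $N_2\le N_3$.

\emph{Case 1: $N_1\lesssim N_2\sim N_3$.} The functions $g$ and $w_R$ are even, and $n+l=-k$. Hence \eqref{eq:m2} gives
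\[
|m|\lesssim N_1^\beta N_2^{-2s}+N_1^2N_2^{\beta-2-2s}\lesssim N_1^\beta N_2^{-2s}.
\]

\emph{Case 2: $N_2\ll N_1\sim N_3$.} Now $|g(k)-g(n)|\lesssim N_2N_3^{\beta-3}$. Hence \eqref{eq:m1} and the bounds on $s$ give
\[
|m|\lesssim N_2^{\beta-1}N_3^{1-2s}+N_2^{2-2s}N_3^{\beta-2}\lesssim(N_2N_3)^{\beta/2-s}.
\]

Use the variables $(k,l)$ in Case 1 and $(l,n)$ in Case 2. Each derivative of the localized symbol in one of these variables divides the bound by the size of that variable. So its inverse Fourier transform obeys the same bound in $L^1(\R^4)$, and we can apply H\"older's inequality to translates of the three factors.

In Case 1 we use $\|\theta_{N_1}\|_{L^\infty}\lesssim N_1^{2/p}\|\theta\|_{L^p}$. Summing over $N_1\lesssim N_2$ leaves
\[
\|\theta\|_{L^p}\sum_{N_2\sim N_3}N_2^{2\rho(p)}\|\xi_{N_2}\|_{L^2}\|\xi_{N_3}\|_{L^2}\lesssim\|\theta\|_{L^p}\|\xi\|_{\dot H^{\rho(p)}}^2.
\]
In Case 2 we use the exponents $(p,\frac{2p}{p-2},2)$ if $p\ge2$, and $(2,\infty,2)$ if $p<2$. By Bernstein's inequality the contribution is at most a constant times
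\[
\|\theta\|_{L^p}\sum_{N_2\le N_3}\Big(\frac{N_2}{N_3}\Big)^{\min\{1/p,\,1/p'\}}(N_2N_3)^{\rho(p)}\|\xi_{N_2}\|_{L^2}\|\xi_{N_3}\|_{L^2}.
\]
Schur's test gives \eqref{eq:tri}. The dyadic series converges absolutely, so it extends $\cT_R$ to $L^p\times\dot H^{\rho(p)}$, consistently for different $p$.

Finally, let $s=1-\beta/2$. For $\xi\in\cS_0$ and large $R$ we have
\[
\cT_R(\xi,\xi)=2\langle\cN(\xi),\cG\xi\rangle=2\langle\xi,\nabla^\perp\cG\xi\cdot\nabla\cG\xi\rangle=0.
\]
The general case follows from \eqref{eq:tri} and density.
\end{proof}

The two lemmas combine into a stability estimate.

\begin{proposition}\label{prop:stab}
Let $p\in(p_0,\infty)$ and $s\in[1-\beta/2,2-\beta/2]$ with $s<2-\alpha$. Let $\theta,\xi\in L^\infty_{\omega,t}L^p\cap L^2_{\omega,t}E$ be progressive, with $\xi\in L^2_{\omega,t}(\dot H^{-s}\cap\dot H^\sigma\cap\dot H^{\rho(p)})$ and
\[
\dd\xi+[\cB(\theta,\xi)+\iota\,\cN(\xi)]\dd t+\dd W\cdot\nabla\xi=\big[(\tfrac{c_0}2+\nu)\Delta\xi+f+g\big]\dd t.
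\]
Here $\nu\ge0$, $f$ is admissible in $\dot H^{-s}$, and $\iota\in\{0,\pm1\}$ vanishes unless $s=1-\beta/2$. Suppose either that $\theta=0$, or that \eqref{eq:range} holds and $\theta=\theta^>+\theta^{<,1}+\theta^{<,2}$ with
\[
\|\theta^>\|_{L^\infty_{\omega,t}L^{p_\star}}\le\eps_0,\qquad\|\theta^{<,i}\|_{L^\infty_{\omega,t}L^{q_i}}\le M,\qquad q_i\in(p_\star,\infty),
\]
where $\eps_0=\eps_0(\alpha,\beta,s)>0$ is small. Then, with a constant depending only on the exponents, $M$ and $T$,
\[
\sup_t\E\|\xi_t\|_{\dot H^{-s}}^2+\|\xi\|_{L^2_{\omega,t}\dot H^\sigma}^2\lesssim\E\|\xi_0\|_{\dot H^{-s}}^2+\|\bar f\|_{L^1_t\dot H^{-s}}^2+\|g\|_{L^2_{\omega,t}\dot H^{\alpha-1-s}}^2.
\]
\end{proposition}

\begin{proof}
We first check that $w_R(D)^{1/2}\xi$ is an $L^2$-valued semimartingale. The stochastic term is controlled by Lemma \ref{lem:noise}. In $w_R(D)^{1/2}\cB(\theta,\xi)$, the sufficiently low frequencies of $\theta$ interact only with finitely many $\xi_N$. They have bounded velocity and gradient, because $\theta\in L^p\cap E$. The other interactions are summable in $L^2$ by the dyadic bounds above, since in Case 2 the two terms of \eqref{eq:m1} were bounded separately.

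Apply It\^o's formula to $\|w_R(D)^{1/2}\xi\|_{L^2}^2$. The viscous term is nonpositive. We have $\rho(p_\star)=\sigma$ and $-s<\rho(q_i)<\sigma$. So Lemma \ref{lem:tri}, interpolation and Young's inequality give, for small $\eps_0$,
\[
2|\cT_R(\theta,\xi)|+2|\langle g,w_R(D)\xi\rangle|\le\frac{\kappa_1}2\|\xi\|_{\dot H^\sigma}^2+C\|\xi\|_{\dot H^{-s}}^2+C\|g\|_{\dot H^{\alpha-1-s}}^2.
\]
Localize the martingale and take expectations. The contribution of $f$ is at most $2\|\bar f\|^2_{L^1_t\dot H^{-s}}$ plus half the supremum in time of the quantity being estimated, so it can be absorbed. Then remove the localization and let $R\to\infty$. The term $\iota\cT_R(\xi,\xi)$ disappears by Lemma \ref{lem:tri} and dominated convergence. By Lemma \ref{lem:noise}, the limit of the noise term is at most
\[
\E\int_0^t\big(-\kappa_1\|\xi\|^2_{\dot H^\sigma}+\kappa_2\|\xi\|^2_{\dot H^{-s}}\big)\dd t'.
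\]
Gr\"onwall's lemma concludes the proof.
\end{proof}

\section{Strong existence via vanishing viscosity}\label{sec:exist}

For $\nu>0$ consider
\begin{equation}\label{eq:visc}
\dd\theta+\cN(\theta)\dd t+\dd W\cdot\nabla\theta=\big[(\tfrac{c_0}2+\nu)\Delta\theta+f\big]\dd t.
\end{equation}
The next statement is proved in Appendix \ref{app}. For $\beta<1$, compare \cite[Prop.~3.1]{BG}.

\begin{proposition}\label{prop:visc}
Let $r\in[1,2)$ and $\theta_0\in L^r\cap L^\infty$, and let $f$ be admissible with $\bar f\in L^\infty_t(L^r\cap L^\infty)$. Then \eqref{eq:visc} has a strong solution with paths in $C_tL^2\cap L^2_tH^1$ and $\theta u[\theta]\in L^2_{\omega,t}L^2$. Almost surely,
\begin{gather}
\|\theta_t\|_{L^l}\le\|\theta_0\|_{L^l}+\int_0^t\|\bar f_{t'}\|_{L^l}\dd t'\qquad\text{for all }l\in[r,\infty],\label{eq:Lp}\\
\nu\|\nabla\theta\|_{L^2_tL^2}^2\lesssim\big(\|\theta_0\|_{L^2}+\|\bar f\|_{L^1_tL^2}\big)^2.\label{eq:H1}
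\end{gather}
A splitting of $(\theta_0,\bar f)$ into two such pairs induces a splitting of $\theta$, each part of which satisfies \eqref{eq:Lp} with its own data. The same holds for an adapted random translate of $\theta_0$ prescribed at a positive time.
\end{proposition}

\begin{proof}[Proof of existence in Theorem \ref{thm:A}]
\emph{Step 1: Approximation.} Let $s=1$ in cases (a) and (b), and $s=1-\beta/2$ in case (c). Then $\alpha<s\le1$. Choose data $(\theta_0^\nu,\bar f^\nu)$ as in Proposition \ref{prop:visc} such that
\[
\theta_0^\nu-\theta_0\to0\ \text{ in }L^p\cap E\cap\dot H^{-s},\qquad\bar f^\nu-\bar f\to0\ \text{ in }L^1_t(L^p\cap E\cap\dot H^{-s}).
\]
In cases (a) and (c) this is possible by density. In case (b) we truncate $\bar f$ in time and apply $e^{\delta\Delta}$. This works because $L^r\cap L^p\subset H^{-1}$, and $1-e^{\delta\Delta}\to0$ strongly from $H^{-1}$ to $\dot H^{-1}$.

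Let $\theta^\nu$ be the corresponding solutions, all with the same path $X$. By \eqref{eq:H1}, we can make the data converge slowly enough that $\nu\|\theta^\nu\|_{L^2_{\omega,t}H^1}\to0$. The process $\theta^\nu_t-\theta_0^\nu-\int_0^tf^\nu$ is the divergence of a field in $L^2_{\omega,t}L^2$. Hence the differences $\theta^\nu-\theta^{\nu'}$ lie in $L^2_{\omega,t}(\dot H^{-s}\cap H^1)$. In cases (a) and (c), so does $\theta^\nu$ itself.

\emph{Step 2: Cauchy property.} If $p=p_\star$, split the data into $(\theta_0^{\nu_0},\bar f^{\nu_0})$ and a remainder. Given $\eps>0$, we can choose $\nu_0$ so that the remainder has size at most $\eps$ in $L^p\times L^1_tL^p$ for all $\nu\le\nu_0$. Proposition \ref{prop:visc} then gives
\begin{equation}\label{eq:split}
\theta^\nu=\theta^{\nu,>}+\theta^{\nu,<},\qquad\|\theta^{\nu,>}\|_{L^\infty_{\omega,t}L^{p_\star}}\le\eps,\qquad\|\theta^{\nu,<}\|_{L^\infty_{\omega,t}L^q}\le C_\eps,
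\end{equation}
with $q=2p$. If $p>p_\star$, then \eqref{eq:split} holds with $\theta^{\nu,>}=0$ and $q=p$.

For $\nu'<\nu$, apply Proposition \ref{prop:stab} with viscosity $\nu'$, force $f^\nu-f^{\nu'}$, $\iota=0$ and
\[
\xi=\theta^\nu-\theta^{\nu'},\qquad\theta=\tfrac12(\theta^\nu+\theta^{\nu'}),\qquad g=(\nu-\nu')\Delta\theta^\nu.
\]
Since $0<1+\alpha-s<1$, we have $\|g\|_{\dot H^{\alpha-1-s}}\le\nu\|\theta^\nu\|_{H^1}$. So there is a process $\theta$, adapted to $W$, such that $\theta^\nu-\theta\to0$ in $L^2_{\omega,t}(\dot H^{-s}\cap\dot H^\sigma)$.

\emph{Step 3: Passage to the limit.} The bounds \eqref{eq:Lp} and \eqref{eq:split} pass to weak limits, so $\theta$ is in the stated class. In all three cases it also belongs to $\cU^{p_\star}$. Along a subsequence, for a.e.\ $(\omega,t)$, the functions $\theta^\nu_t$ are bounded in $L^p\cap E$ and converge in distributions. Their squared norms are uniformly integrable. By Lemma \ref{lem:weak}, each term of the integrated weak formulation converges in probability, uniformly in time. A countable dense set of test functions and \eqref{eq:Lp} give a weakly continuous version of $\theta$ that satisfies \eqref{eq:ito}.
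\end{proof}

\section{Pathwise uniqueness}\label{sec:unique}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:A}]
Let $\theta^1,\theta^2$ be solutions with the same noise and data, and set $\xi=\theta^1-\theta^2$. Then
\begin{equation}\label{eq:diff}
\cN(\theta^1)-\cN(\theta^2)=\cB\big(\tfrac12(\theta^1+\theta^2),\xi\big)=\cB(\theta^1,\xi)-\cN(\xi).
\end{equation}

In case (a), the first expression and Proposition \ref{prop:stab} with $s=1$ give $\xi=0$.

In case (c), it suffices to take for $\theta^1$ the strong solution of Section \ref{sec:exist}, which belongs to $\cU^{p_\star}$. The second expression and Proposition \ref{prop:stab}, with $s=1-\beta/2$ and $\iota=-1$, give $\xi=0$.

In case (b), take $s=\max\{1,2/p-\alpha\}$. Then $s<2-\alpha$, and $s\le2-\beta/2$ by \eqref{eq:range}. We can argue as in case (a) once we know that $\xi\in L^2_{\omega,t}(\dot H^{-s}\cap\dot H^\sigma)$. At high frequencies this follows from $L^{p\wedge2}\subset H^\sigma$.

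At frequencies $N\le1$ we use the equation. Choose $q\in(p_0,2)\cap[r,p]$, with $q=p$ if $p<2$. Estimate \eqref{eq:weakB} at frequency one and scaling give the first bound below, and \eqref{eq:cov} gives the last:
\begin{gather*}
\|\cN(\theta^i)_N\|_{L^2}\lesssim N^{\beta-1+4/q}\|\theta^i\|_{L^q}^2,\qquad\|\Delta\xi_N\|_{L^2}\lesssim N^2\|\xi\|_{H^{-1}},\\
\sum_k\|(e_k\cdot\nabla\xi)_N\|_{L^2}^2\lesssim N^2\int_{|n|\le2N}\int\langle n-l\rangle^{-2-2\alpha}|\hat\xi(l)|^2\dd l\dd n\lesssim N^4\|\xi\|_{H^{-1}}^2.
\end{gather*}
Since $\xi_0=0$, we get $\sup_t\E\|(\xi_t)_N\|_{L^2}^2\lesssim N^{2s'}$ with $s'=\min\{2,\beta-1+4/q\}>s$. Summing over $N\le1$ completes the proof.
\end{proof}

\section{Non-uniqueness in the supercritical range}\label{sec:non}

Assume the hypotheses of Theorem \ref{thm:B}. Let $q=\min\{p,3/2\}$ if $\beta<1$, and $q=2$ if $\beta\ge1$. Then \eqref{eq:weakB} applies. In this section $\|\cdot\|$ is the $L^q$ norm. Choose $a$ with
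\[
2-2\alpha<a<\min\{2,\beta+2/p\}.
\]
Then $a<\beta+2/q$ as well, so the following numbers are positive:
\[
\gamma=\frac{\beta+2/q}a-1,\qquad\kappa=\frac12-\frac{1-\alpha}a,\qquad\lambda=\frac\kappa{2q'}.
\]
Set $\cD=\frac1a\,y\cdot\nabla+1-\frac\beta a$. The operator $\cD+\gamma$ generates a group of isometries of $L^q$.

\subsection{A weakly unstable self-similar vortex}

Let $(r,\vartheta)$ be polar coordinates. Let $Z_m\subset L^q(\R^2;\mathbb C)$ consist of the functions of angular mode $m$, that is, of the form $g(r)e^{im\vartheta}$. A \emph{vortex} is a real radial function $\bar\Theta\in C_c^\infty$ that is constant near the origin. Define $h$ and $\Omega$ by
\[
\nabla\bar\Theta=-h(r)\,y,\qquad u[\bar\Theta]=\Omega(r)\,y^\perp.
\]
Then $\cN(\bar\Theta)=0$, and the linearized operator $L_0=-\cB(\bar\Theta,\cdot)$ acts on $Z_m$ as
\begin{equation}\label{eq:L0}
L_0=im\,(h\cG-\Omega).
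\end{equation}
It vanishes on $Z_0$. For $m\ne0$, $h\cG$ is compact on $Z_m$. Indeed, its kernel is weakly singular, and subtracting a radial function of the integration variable makes it decay like $|y|^{-1-\beta}$, which is in $L^{q'}$ at infinity.

\begin{lemma}\label{lem:vortex}
For every $\beta\in[0,2)$ there is a vortex with zero mean for which $L_0$ has an eigenvalue on $Z_2$ with positive real part.
\end{lemma}

Unstable vortices for $\beta\le1$ were constructed in \cite{Vis,CFMS}. Appendix \ref{app} gives a proof for all $\beta<2$. Fix such a vortex.

For $g\in C_c^\infty$ define
\[
\cK_g\zeta(x)=\begin{cases}u[\zeta](x)\cdot\nabla g(x),&\beta<1,\\[2pt]
\frac12\int K(x-y)\cdot(\nabla g(x)-\nabla g(y))\,\zeta(y)\dd y,&\beta\ge1.\end{cases}
\]
For $\beta\ge1$ this is the symmetric part of $\zeta\mapsto u[\zeta]\cdot\nabla g$ on $L^2$, as in the treatment of SQG in \cite{CFMS}. In both cases, the splitting $K=K_0+K_1$ shows that $\cK_g$ is compact on $L^q$. Its norm is $O(\|g\|_{C^2})$ for $g$ supported in a fixed ball.

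\begin{lemma}\label{lem:tune}
There is $b>0$ such that $L=\cD+bL_0$ has the following properties. On every $Z_m$, the growth bound of $e^{\tau L}$ is at most $\lambda$. On some $Z_m$ with $m\ne0$, there is $\phi\ne0$ with $L\phi=z\phi$ and $\Re z=\lambda$.
\end{lemma}

\begin{proof}
For $b\ge0$, let $\mathsf g_m(b)$ be the positive part of the growth bound on $Z_m$. The operator $\cD+\gamma-ibm\Omega$ generates isometries. By \eqref{eq:L0} and Duhamel's formula, $e^L$ is therefore $e^{-\gamma}$ times an isometry, plus a compact operator. It also depends continuously on $b$ in norm. Its spectrum outside the disc of radius $e^{-\gamma}<1$ consists of isolated eigenvalues of finite multiplicity. Hence $\mathsf g_m$ is continuous, and when positive it is the real part of an eigenvalue of $L$.

Bounded sequences $\zeta_m\in Z_m$ tend weakly to zero as $|m|\to\infty$. So the norm of $\cK_{\bar\Theta}$ on $Z_m$ tends to zero. The energy estimate bounds the growth on $Z_m$ by $-\gamma+b\|\cK_{\bar\Theta}|_{Z_m}\|$. Thus, locally in $b$, only finitely many $\mathsf g_m$ are nonzero, and $\mathsf g=\max_m\mathsf g_m$ is continuous. Also $\mathsf g(0)=0$ and $\mathsf g_0\equiv0$. By the intermediate value theorem, it suffices to show that $\mathsf g_2(b)\to\infty$ as $b\to\infty$.

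For this we use Vishik's argument. On $Z_2$, the isometry groups generated by $A_b=b^{-1}(\cD+\gamma)-2i\Omega$ converge strongly to the group generated by $A_\infty=-2i\Omega$. Since $h\cG$ is compact,
\[
Q_b(z)=I-2i(z-A_b)^{-1}h\cG\longrightarrow Q_\infty(z)
\]
in norm, locally uniformly in $\Re z>0$. The operator $Q_\infty$ is not invertible at the eigenvalue $z_0$ of Lemma \ref{lem:vortex}, but it is invertible on a small circle around $z_0$. Suppose that $Q_b$ were invertible in the whole disc for arbitrarily large $b$. The maximum principle would bound $Q_b(z_0)^{-1}$ uniformly, and $Q_\infty(z_0)$ would be invertible. So for large $b$ the operator $L$ has an eigenvalue $bz_b-\gamma$ with $z_b$ in the disc.
\end{proof}

Fix $b$, $L$, $z$ and $\phi$. Set $F=-b\cD\bar\Theta$, which is smooth and compactly supported, and has zero mean. The eigenfunction $\phi$ may be singular at the origin, so we truncate it.

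\begin{lemma}\label{lem:app}
There are $\lambda_2\in(\lambda,3\lambda/2]$ and a smooth real function $\Psi(\tau,y)$, with zero mean and support in a fixed ball, such that as $\tau\to-\infty$
\[
\|\Psi\|_{C^2}\to0,\qquad e^{-\lambda\tau}\|\Psi\|\to\|\Re\phi\|>0.
\]
Moreover, uniformly in $c\in[0,1]$, the function $\Theta^c=b\bar\Theta+c\Psi$ satisfies
\[
\cR:=\cD\Theta^c-\cN(\Theta^c)+F-\partial_\tau\Theta^c=O(e^{\lambda_2\tau})\quad\text{in }L^q.
\]
\end{lemma}

\begin{proof}
The eigenvalue equation is
\[
\tfrac1a\,r\partial_r\phi=\big(z-1+\tfrac\beta a+ibm\Omega\big)\phi-ibm\,h\cG\phi.
\]
The operator $\cG$ does not decrease local Sobolev regularity, so by iteration $\phi$ is smooth for $r>0$. On intervals where $h=0$, $|\phi|$ is a multiple of $r^{a(\lambda+\gamma)-2/q}$. Since $\phi\in L^q$, it vanishes for large $r$. Near the origin the equation gives $|D^j\phi|\lesssim r^{a(\lambda+\gamma)-2/q-j}$.

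Let $\delta=\lambda/16$ and $\chi_\tau(y)=\chi(e^{-\delta\tau}y)$, and set $\Psi=\Re\big(e^{z\tau}(1-\chi_\tau)\phi\big)$. Then
\[
\|\Psi\|_{C^2}\lesssim e^{(\lambda-4\delta)\tau}=e^{3\lambda\tau/4},\qquad\|\cN(\Psi)\|\lesssim e^{3\lambda\tau/2}.
\]
The commutator of $\partial_\tau-L$ with $\chi_\tau$ only sees $\phi$ on the support of $\chi_\tau$, and it is uniformly bounded on $Z_m$. Hence $\|(\partial_\tau-L)\Psi\|\lesssim e^{(\lambda+\delta a\gamma)\tau}$. Since $\cR=-c(\partial_\tau-L)\Psi-c^2\cN(\Psi)$, the bound on $\cR$ follows.

Finally, multiplying $\phi$ by a phase amounts to rotating it, because $m\ne0$. This gives the limit of $e^{-\lambda\tau}\|\Psi\|$ and its positivity.
\end{proof}

\subsection{The force and the moving frame}

Let $\ell=t^{1/a}$ and $e_k^t=e^{\ell^2\Delta}e_k$. By \eqref{eq:cov}, $\sum_k|e_k^t(x)|^2$ is bounded and
\[
\sum_k|e_k^t(x)-e_k^t(x')|^2\lesssim\ell^{2\alpha-2}|x-x'|^2=t^{2\kappa-1}|x-x'|^2.
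\]
The factor $t^{2\kappa-1}$ is integrable at zero. Hence the equation
\[
\dd X_t=\sum_ke_k^t(X_t)\dd B_t^k,\qquad X_0=0,
\]
has a unique strong solution. We define the force by
\begin{equation}\label{eq:force}
f_t(x)=t^{\beta/a-2}\,F\Big(\frac{x-X_t}{t^{1/a}}\Big).
\end{equation}
Its $L^l$ norm is a multiple of $t^{(\beta+2/l)/a-2}$, and its $\dot H^{\beta/2-1}$ norm is a multiple of $t^{(2+\beta/2)/a-2}$. By the choice of $a$, it is admissible in $L^1\cap L^{p\vee q}\cap\dot H^{\beta/2-1}$.

To a process $\theta$ we associate its profile $\Theta$ through
\begin{equation}\label{eq:profile}
\theta_t(X_t+\ell y)=t^{\beta/a-1}\Theta(\tau,y),\qquad\tau=\log t.
\end{equation}
Let $t_n=e^{-n}$ and $\nu_n=t_n^{2\alpha/a}$. For large $n$, let $\theta^{n,c}$ solve \eqref{eq:visc} on $[t_n,T]$, with viscosity $\nu_n$, force \eqref{eq:force} and initial profile $\Theta^c(-n)$. By \eqref{eq:Lp}, uniformly in $n$,
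\begin{equation}\label{eq:apriori}
\|\theta^{n,c}_t\|_{L^l}\lesssim t^{(\beta+2/l)/a-1},\quad\text{that is,}\quad\|\Theta(\tau)\|_{L^l}\lesssim1,\qquad 1\le l\le p\vee q.
\end{equation}
Apply It\^o's formula to $\langle\theta^{n,c}_t,\varphi(\cdot-X_t)\rangle$ and rescale. The profile of $\theta^{n,c}$ satisfies
\begin{equation}\label{eq:Theta}
\dd\Theta=\big[\cD\Theta-\cN(\Theta)+F+\tfrac12\nabla\cdot(\tilde A\nabla\Theta)\big]\dd\tau-\sum_kV_k\cdot\nabla\Theta\dd\tilde B^k.
\end{equation}
Here $\dd\tilde B^k_\tau=t^{-1/2}\dd B^k_t$ are Brownian increments in the time $\tau$, and
\[
V_k=t^{1/2}\ell^{-1}\big(e_k(X_t+\ell y)-e_k^t(X_t)\big),\qquad A=\sum_kV_k\otimes V_k,\qquad\tilde A=A+2\nu_nt\ell^{-2}I.
\]
The fields $V_k$ are divergence free, and by \eqref{eq:cov}
\[
A(\tau,y)=\frac{t\ell^{-2}}{2\pi}\int\big|e^{i\ell k\cdot y}-e^{-\ell^2|k|^2}\big|^2\langle k\rangle^{-2-2\alpha}P_k^\perp\dd k.
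\]
The difference inside the integral is $O(1\wedge\ell|k|\langle y\rangle)$, and $P_k^\perp k=0$. Since $\nu_n\le\ell^{2\alpha}$ for $t\ge t_n$, we obtain
\begin{equation}\label{eq:A}
\nabla\cdot\tilde A=0,\qquad0\le A\le\tilde A\le Ce^{2\kappa\tau}\langle y\rangle^{2\alpha}I.
\end{equation}

\subsection{A Lyapunov functional}

Fix $\lambda_1\in(\lambda,\lambda_2)$.

\begin{proposition}\label{prop:lyap}
There are $\tau_*<0$ and $C$, independent of $n$ and $c$, such that the profile $\Theta$ of $\theta^{n,c}$ satisfies, for $-n\le\tau\le\tau_*$,
\[
\P\Big(\|\Theta(\tau')-\Theta^c(\tau')\|\le e^{\lambda_1\tau'}\text{ for all }\tau'\in[-n,\tau]\Big)\ge1-Ce^{2(\lambda_2-\lambda_1)\tau}.
\]
\end{proposition}

\begin{proof}
We work on $\tau\le\tau_*$ and decrease $\tau_*$ finitely many times. The letter $M$ denotes a local martingale that may change from line to line. Put
\[
\zeta=\Theta-\Theta^c,\qquad\eps=e^{\kappa\tau},\qquad\eta=e^{\lambda_2\tau}.
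\]
The choice of $\lambda$ gives $\eps\le\eta$ and $\eps^{q-1}=e^{2q\lambda\tau}=o(\eta^q)$. By \eqref{eq:apriori}, $\zeta$ is bounded in $L^1\cap L^q$. It starts from zero and solves
\begin{equation}\label{eq:zeta}
\dd\zeta=\big[\cD\zeta-u[\Theta]\cdot\nabla\zeta-u[\zeta]\cdot\nabla\Theta^c+\cR+\tfrac12\nabla\cdot(\tilde A\nabla\Theta)\big]\dd\tau-\sum_kV_k\cdot\nabla\Theta\dd\tilde B^k.
\end{equation}

\emph{Step 1: The $L^q$ norm.} Let $\Phi(v)=(v^2+\eps^2)^{q/2}-\eps^q$. It is nonincreasing in $\eps$, and
\begin{gather*}
|\Phi'(v)|\le q|v|^{q-1},\qquad0\le\Phi''\le q\eps^{q-2},\\
0\le|v|^q-\Phi(v)\le\eps^{q-1}|v|,\qquad\big|v\Phi'(v)-q|v|^q\big|\le q\eps^{q-1}|v|.
\end{gather*}
Define $N>0$ by $N^q=\int\Phi(\zeta)+\eta^q$. The $L^1$ bound gives
\[
\max\{\|\zeta\|^q,\eta^q\}\le N^q\le\|\zeta\|^q+\eta^q.
\]
We apply It\^o's formula to $\int\Phi(\zeta)$. This is legitimate because, before rescaling, the solution is a variational one with paths in $C_tL^2\cap L^2_tH^1$.

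The time dependence of $\eps$ gives a nonpositive term. Transport by $u[\Theta]$ gives zero. The dilation gives
\[
-\frac2a\int\Phi(\zeta)+\Big(1-\frac\beta a\Big)\int\zeta\Phi'(\zeta)=-q\gamma\|\zeta\|^q+O(\eps^{q-1}).
\]
The terms $u[\zeta]\cdot\nabla\Theta^c$ and $\cR$ contribute at most $q\|\zeta\|^{q-1}(\|\cK_{\Theta^c}\zeta\|+C\eta)$. For $\beta\ge1$ this uses $\Phi(v)=v^2$. By \eqref{eq:A}, the second order terms satisfy
\begin{align*}
\frac12\int\Phi''(\zeta)\big(\nabla\Theta\cdot A\nabla\Theta-\nabla\zeta\cdot\tilde A\nabla\Theta\big)
&\le\frac12\int\Phi''(\zeta)\,\nabla\Theta^c\cdot\tilde A\nabla\Theta\\
&=\frac12\int\Big(\Phi''(\zeta)\,\nabla\Theta^c\cdot\tilde A\nabla\Theta^c-\Phi'(\zeta)\,\tilde A:D^2\Theta^c\Big).
\end{align*}
This is $O(\eps^q)$, since $\Theta^c$ is bounded in $C^2$ and has fixed compact support. The martingale part is $-\sum_k\langle\Phi'(\zeta),V_k\cdot\nabla\Theta^c\rangle\dd\tilde B^k$, and its quadratic variation has density $O(\eps^2\|\zeta\|^{2q-2})$. Altogether,
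\[
\dd N^q\le qN^{q-1}\big[-\gamma N+\|\cK_{\Theta^c}\zeta\|+C\eta\big]\dd\tau+\dd M.
\]
Passing to $N^2=(N^q)^{2/q}$ produces an It\^o correction of size $O(\eps^2)$. By Young's inequality,
\[
\dd N^2\le\Big[-\gamma N^2+\frac2\gamma\|\cK_{\Theta^c}\zeta\|^2+C\eta^2\Big]\dd\tau+\dd M.
\]
As $\tau\to-\infty$, $\cK_{\Theta^c}$ converges in norm to the compact operator $b\cK_{\bar\Theta}$. Test functions with a single angular mode span a dense subspace of $L^{q'}$. So there are finitely many $\varphi_j\in C_c^\infty$, each with a single mode, such that for $\tau\le\tau_*$
\[
\frac2\gamma\|\cK_{\Theta^c}v\|^2\le\frac\gamma2\|v\|^2+\sum_j|\langle v,\varphi_j\rangle|^2\qquad\text{for all }v\in L^q.
\]
Hence
\begin{equation}\label{eq:N}
\dd N^2\le\Big[-\frac\gamma2N^2+\sum_j|\langle\zeta,\varphi_j\rangle|^2+C\eta^2\Big]\dd\tau+\dd M.
\end{equation}

\emph{Step 2: Smooth observables.} Let $Y$ be the space with norm $\sum_{i\le4}\|\langle y\rangle^iD^i\varphi\|_{L^{q'}}$. It embeds in $W^{2,\infty}$, and dilations form a strongly continuous group on it. On functions of mode $-m$, the transpose of $L_0$ is $\varphi\mapsto im(\cG(h\varphi)-\Omega\varphi)$. This map is bounded in the norm of $Y$. Indeed, $D^i\Omega=O(\langle y\rangle^{-i})$, and for $m\ne0$ the function $h\varphi$ has compact support and zero mean, so that $D^i\cG(h\varphi)=O(|y|^{-1-\beta-i})$ at infinity.

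Let $L'$ be the transpose of $L$. It follows that $\varphi_j^\varsigma=e^{\varsigma L'}\varphi_j$ is a $C^1$ curve in $Y$. By Lemma \ref{lem:tune} and $\lambda_1>\lambda$, we can fix $S$ such that
\[
e^{-2\lambda_1S}\sum_j\|\varphi_j^S\|_{L^{q'}}^2\le\frac\gamma4.
\]
The first three terms in the drift of \eqref{eq:zeta} add up to $L\zeta-c\cB(\Psi,\zeta)-\cN(\zeta)$. By \eqref{eq:weakB}, \eqref{eq:apriori} and \eqref{eq:A}, for $\varphi$ in a bounded subset of $Y$,
\[
\dd\langle\zeta,\varphi\rangle=\Big[\langle\zeta,L'\varphi\rangle+O\big(N^2+e^{\lambda\tau}N+\eta\big)\Big]\dd\tau+\dd M,
\]
and the quadratic variation has density $O(\eps^2)$. Define
\[
H=\sum_j\int_0^Se^{-2\lambda_1\varsigma}|\langle\zeta,\varphi_j^\varsigma\rangle|^2\dd\varsigma.
\]
The term with $L'$ contributes $\sum_j\int_0^Se^{-2\lambda_1\varsigma}\partial_\varsigma|\langle\zeta,\varphi_j^\varsigma\rangle|^2\dd\varsigma$ to the drift of $H$. Integrating by parts in $\varsigma$ gives
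\begin{equation}\label{eq:H}
\dd H\le\Big[2\lambda_1H-\sum_j|\langle\zeta,\varphi_j\rangle|^2+\frac\gamma4N^2+CN\big(N^2+e^{\lambda\tau}N+\eta\big)+C\eta^2\Big]\dd\tau+\dd M.
\end{equation}

\emph{Step 3: Conclusion.} Let $\hat\tau$ be the first time at which $N\ge e^{\lambda_1\tau}$. Add \eqref{eq:N} and \eqref{eq:H}; the sums over $j$ cancel. If $\tau_*$ is sufficiently negative, then up to time $\hat\tau\wedge\tau_*$
\[
\dd(N^2+H)\le\big[2\lambda_1(N^2+H)+C\eta^2\big]\dd\tau+\dd M.
\]
Initially $N^2+H=e^{-2\lambda_2n}$. Therefore
\[
\P(\hat\tau\le\tau)\le\E\Big[e^{-2\lambda_1(\tau\wedge\hat\tau)}(N^2+H)(\tau\wedge\hat\tau)\Big]\le Ce^{2(\lambda_2-\lambda_1)\tau}.
\]
Since $\|\zeta\|\le N$, the proposition follows.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $s=1-\beta/2$. The initial profiles have zero mean, so $\theta^{n,c}_{t_n}\to0$ in $\dot H^{-s}$. As in Section \ref{sec:exist}, $\theta^{n,c}\in L^2_{\omega,t}(\dot H^{-s}\cap H^1)$. Apply Proposition \ref{prop:stab} with $\theta=0$, $\iota=1$, $\xi=\theta^{n,c}$, and a finite Lebesgue exponent large enough that $\rho\le1$. This bounds $\theta^{n,c}$ in $L^2_{\omega,t}(\dot H^{\beta/2-1}\cap\dot H^{\beta/2-\alpha})$ on $[t_n,T]$, uniformly in $n$.

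For $t<t_n$ set $\theta^{n,c}_t=(t/t_n)\,\theta^{n,c}_{t_n}(\cdot+X_{t_n}-X_t)$. This extension is adapted, because $\theta^{n,c}_{t_n}(\cdot+X_{t_n})$ is deterministic. On $[0,t_n]$ it is $O(t_n^\gamma)$ in $L^q$.

By \eqref{eq:apriori}, all these processes take values in one closed ball $\mathbb B$ of $L^1\cap L^{p\vee q}$. With the topology of distributions, $\mathbb B$ is compact and metrizable. For $\varphi\in C_c^\infty$ and $t\ge t_n$, the drift of $\langle\theta^{n,c},\varphi\rangle$ is bounded by a fixed integrable function of time, and its quadratic variation has bounded density. So the laws of $\theta^{n,c}$ are tight in $C([0,T];\mathbb B)$.

Given $c$ and $c'$, take a subsequential limit in law of $((B^k)_k,X,\theta^{n,c},\theta^{n,c'})$. In the limit, the $B^k$ are Brownian motions for the joint filtration, and $X$ is the same functional of them as before. The integrands in \eqref{eq:ito} are continuous on $\mathbb B$, by Lemma \ref{lem:weak} and the observation after \eqref{eq:ito}. Hence the martingale problem passes to the limit. We obtain two solutions $\theta^c,\theta^{c'}$ with the same $W$, force \eqref{eq:force} and zero initial datum. They lie in the stated class by lower semicontinuity.

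For $\tau_0<\tau\le\tau_*$, the condition that $\|\Theta(\tau')-\Theta^c(\tau')\|\le e^{\lambda_1\tau'}$ on $[\tau_0,\tau]$ defines a closed set of paths $(X,\theta)$. So the bound of Proposition \ref{prop:lyap} passes to the limit. Let $\tau_0\to-\infty$ and then $\tau\to-\infty$. Almost surely, the profile $\Theta$ of $\theta^c$ satisfies $\|\Theta-\Theta^c\|\le e^{\lambda_1\tau}$ for all sufficiently negative $\tau$. Since $\lambda_1>\lambda$, Lemma \ref{lem:app} gives
\[
\lim_{\tau\to-\infty}e^{-\lambda\tau}\|\Theta(\tau)-b\bar\Theta\|=c\,\|\Re\phi\|\qquad\text{almost surely}.
\]
By \eqref{eq:profile}, the left side is a measurable function of $(W,\theta^c)$, and this function does not depend on $c$. Different values of $c$ therefore give mutually singular laws.
\end{proof}

\appendix
\section{Technical lemmas}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:visc}]
First replace $u[\theta]$ by a given bounded, progressive, divergence-free field $v$. The resulting linear equation is coercive, so it has a unique variational solution in $C_tL^2\cap L^2_tH^1$ \cite{RL}. In It\^o's formula for the integral of a convex function of $\theta$, the transport and martingale terms vanish, and the It\^o term cancels the contribution of $\frac{c_0}2\Delta$. This gives \eqref{eq:Lp} and \eqref{eq:H1}. For two drifts $v,v'$ and the same data, the same computation gives the pathwise bound
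\begin{equation}\label{eq:drift}
\|\theta_t-\theta'_t\|_{L^2}^2+\nu\int_0^t\|\nabla(\theta-\theta')\|_{L^2}^2\le\frac1\nu\int_0^t\|(v-v')\theta\|_{L^2}^2\le C\int_0^t\|v-v'\|_{L^2+L^\infty}^2.
\end{equation}

Let $\xi$ lie in a bounded subset of $L^r$, and split its frequencies at $\delta<1$ and at $1$. Since $\beta<2$, for every $\eps>0$
\[
\|u[\xi]\|_{L^2+L^\infty}\le C\delta^{2/r-1}+C|\log\delta|^{1/2}\|\xi\|_{L^2}+\eps\|\nabla\xi\|_{L^2}+C_\eps\|\xi\|_{L^2}.
\]
Optimizing in $\delta$ and renaming $\eps$, we get
\[
\|u[\xi]\|^2_{L^2+L^\infty}\le\eps\|\nabla\xi\|_{L^2}^2+C_\eps\,\mu(\|\xi\|_{L^2}^2),\qquad\mu(y)=y\log(e+1/y).
\]
By mollification and \eqref{eq:drift}, the linear theory extends to drifts $u[\xi]$ with $\xi\in L^\infty_\omega(L^\infty_t(L^r\cap L^\infty)\cap L^2_tH^1)$.

Now let $\theta^0=0$, and let $\theta^{j+1}$ solve the linear equation with drift $u[\theta^j]$. Let $y_{ij}(t)$ be the supremum over $[0,t]$ of the left side of \eqref{eq:drift} for the pair $\theta^i,\theta^j$. These functions are uniformly bounded, and for small $\eps$
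\[
y_{i+1,j+1}(t)\le\tfrac12\,y_{ij}(t)+C\int_0^t\mu(y_{ij}).
\]
Thus $y=\limsup_{i,j}y_{ij}$ satisfies $y(t)\le2C\int_0^t\mu(y)$, and $y=0$ by Osgood's lemma. The iterates converge to a solution with the stated bounds. The splitting follows by solving the linear equation with drift $u[\theta]$ for each part of the data. The argument does not depend on the starting time or on a translation of the datum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vortex}]
As in \cite{CFMS}, we use two rings on which the gradient has opposite signs. The instability is the classical resonance between the waves that they carry. We work directly with smooth rings.

\emph{Step 1: Kernels.} We may set $c_\beta=1$, since this multiplies $L_0$ by a positive constant. On mode $m$, the operator $\cG$ has a kernel $G_m(r,r')$ with respect to $r'\dd r'$. An integration by parts in the angle gives
\[
G_1=rr'\int_0^{2\pi}\frac{\sin^2\vartheta}{|r-r'e^{i\vartheta}|^{2+\beta}}\dd\vartheta,\qquad G_2=rr'\int_0^{2\pi}\frac{\sin^2\vartheta\cos\vartheta}{|r-r'e^{i\vartheta}|^{2+\beta}}\dd\vartheta.
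\]
Both kernels are symmetric and homogeneous of degree $-\beta$. Pairing $\vartheta$ with $\pi-\vartheta$ shows that $0<G_2<G_1$ wherever they are finite. As $r/r'\to0$,
\[
G_1\sim\pi\,r\,r'^{-1-\beta},\qquad G_2\sim\tfrac{\pi(2+\beta)}4\,r^2\,r'^{-2-\beta}.
\]
The difference $G_1-G_2$ extends continuously to $(1,1)$, with value
\[
d=\frac12\int_0^{2\pi}\sin^2\vartheta\,|1-e^{i\vartheta}|^{-\beta}\dd\vartheta\le\frac\pi2.
\]
The inequality holds because $d$ is convex in $\beta$ and equals $\pi/2$ at $\beta=0$ and at $\beta=2$. Moreover, $G_1$ is lower semicontinuous and $G_1(1,1)\in(d,\infty]$. Since $u[\bar\Theta]=\cG(hy^\perp)$, we have $r\Omega=G_1(rh)$.

\emph{Step 2: One ring.} Let $I$ be a short interval around $1$. Let $h$ be smooth, positive inside $I$ and zero elsewhere, with $\int h\,r\dd r=1$. On $L^2(I,r\dd r)$ consider the self-adjoint operator
\[
\mathsf S=\sqrt h\,G_2\sqrt h-\Omega.
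\]
Its first term is compact, so its essential spectrum is $-\Omega(\bar I)$. Also
\begin{equation}\label{eq:test}
\mathsf S(r\sqrt h)=-\sqrt h\,(G_1-G_2)(rh)<0\quad\text{inside }I.
\end{equation}
As $I$ shrinks, the Rayleigh quotient of $r\sqrt h$ tends to $-d$, while $\liminf\min_{\bar I}\Omega>d$ and $\Omega(0)\to\pi>d$. So for short $I$ the top of the spectrum is an isolated eigenvalue $-\varpi$ with $\varpi<\Omega(0)$. Since $G_2>0$, it is simple and has a positive eigenfunction $g_0$. Pairing \eqref{eq:test} with $g_0$ gives $\varpi>0$. Fix this $h$.

\emph{Step 3: Two rings.} For $\mu>0$ and small $\eps>0$, consider the vortex associated with
\[
\tilde h(r)=h(r)-\mu\eps^{2-\beta}h(\eps r),\qquad\tilde\Omega(r)=\Omega(r)-\mu\Omega(\eps r).
\]
On functions of the form $(\sqrt hg_1)(r)+\sqrt\mu\,\eps^{2-\beta/2}(\sqrt hg_2)(\eps r)$, the operator $\tilde hG_2-\tilde\Omega$ acts on $(g_1,g_2)$ as
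\[
\begin{pmatrix}\mathsf S_1&\mathsf P\\-\mathsf P^*&\mathsf S_2\end{pmatrix},\qquad\mathsf S_1=\mathsf S+\mu\Omega(\eps\,\cdot),\qquad\mathsf S_2=-\mu\mathsf S-\Omega(\cdot/\eps).
\]
Here $\mathsf P$ has kernel $\sqrt\mu\,\eps^{-\beta/2}\sqrt{h(r)}\,G_2(r,r'/\eps)\sqrt{h(r')}$. By Step 1, $\eps^{-2-\beta/2}\mathsf P$ converges in norm to an operator with positive kernel.

The self-adjoint operators $\mathsf S_1,\mathsf S_2$ have simple, uniformly isolated eigenvalues $z_1,z_2$, which are continuous in $\mu$. As $\eps\to0$, locally uniformly in $\mu>0$,
\[
z_1\to-\varpi+\mu\Omega(0),\qquad z_2\to\mu\varpi.
\]
The limits cross at $\mu_0=\varpi/(\Omega(0)-\varpi)>0$. So we can choose $\mu=\mu_\eps\to\mu_0$ with $z_1=z_2$.

The corresponding real unit eigenvectors $v_1,v_2$ can be taken to converge to the normalized $g_0$. Hence $\mathsf p=\langle\mathsf Pv_2,v_1\rangle\gtrsim\|\mathsf P\|$. The off-diagonal perturbation, compressed to the double eigenspace, is the normal matrix $\left(\begin{smallmatrix}0&\mathsf p\\-\mathsf p&0\end{smallmatrix}\right)$. First order perturbation theory \cite{Kato} gives eigenvalues $z_1\pm i\mathsf p+O(\|\mathsf P\|^2)$. For small $\eps$, one of them has negative imaginary part. By \eqref{eq:L0}, $L_0$ has an eigenvalue with positive real part. Its eigenfunction is in $L^2$ and has compact support, so it belongs to $Z_2$.

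\emph{Step 4: Zero mean.} This eigenvalue is isolated and has finite multiplicity, since $L_0$ is a compact perturbation of $-2i\tilde\Omega$ on $Z_2$. Replace $\bar\Theta$ by $\bar\Theta-\delta^2\bar\Theta(\delta\,\cdot)$, which has zero mean. By scaling, this changes $L_0|_{Z_2}$ by an operator of norm $O(\delta^{2+\beta})$. So an unstable eigenvalue persists for small $\delta$.
\end{proof}

\end{document}
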